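\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\renewcommand{\emptyset}{\varnothing}
\def\Loc{\mathbf{Loc}}
\def\COpen{\mathbf{COpen}}
\def\RC{\mathbf{RC}}
\def\AQFT{\mathbf{AQFT}}
\def\Alg{\mathbf{Alg}}
\def\CAT{\mathbf{CAT}}
\def\Pr{\mathbf{Pr}}
\def\bA{\mathbf{A}}
\def\BB{\mathbf{B}}
\def\CC{\mathbf{C}}
\def\DD{\mathbf{D}}
\def\EE{\mathbf{E}}
\def\TT{\mathbf{T}}
\def\AAA{\mathfrak{A}}
\def\BBB{\mathfrak{B}}
\def\WWW{\mathfrak{W}}
\def\HK{\mathsf{HK}}
\def\calHK{\mathcal{HK}}
\def\N{\mathcal{N}}
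\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\op{\mathrm{op}}
\def\rc{\mathrm{rc}}
\def\hh{\mathrm{h}}
\def\cl{\mathrm{cl}}
\def\HOM{\mathrm{HOM}}
\def\Map{\mathrm{Map}}
\def\dn{{\downarrow}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\bilim}{bilim}
\DeclareMathOperator*{\bicolim}{bicolim}
\newcommand\ovr[1]{\overline{#1}}
\def\sk{\vspace{2mm}}

\title{Stackification of Haag-Kastler $2$-functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Benini, Grant-Stuart and Schenkel improved the $2$-functor of Haag-Kastler-style algebraic quantum field theories (AQFTs) by discarding the theories that cannot be glued from open covers. They proved that the result is a stack under a hypothesis which they verified for relatively compact regions. We remove this hypothesis, which turns out to be false for general regions. Our main results are: 1.)~For every net domain, with or without the time-slice axiom, and also for $C^\ast$-algebraic theories, the improved pseudo-functor is a stack and it is the stackification of the original one. 2.)~Every pseudo-functor from a small site to locally presentable categories and right adjoints has a stackification. 3.)~The time-slice axiom is a local property of theories that satisfy descent on all regions. This gives a stack whose points are exactly the locally covariant AQFTs satisfying descent and the time-slice axiom.
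\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
An algebraic quantum field theory (AQFT) in the sense of Haag and Kastler \cite{HK} assigns algebras to the regions of one spacetime, while a locally covariant AQFT \cite{BFV} treats all spacetimes at once. Benini, Grant-Stuart and Schenkel \cite{BGS} connected the two notions through a $2$-functor $\HK:\Loc^\op\to\CAT$. It sends a globally hyperbolic spacetime $M$ to the category of theories on $M$, and its points are the locally covariant theories. The variants $\HK^\rc$, $\HK^W$ and $\HK^{\rc,W}$ use only relatively compact regions, impose the time-slice axiom, or do both. All four are instances of a $2$-functor $\HK_{\ovr{\CC}}$ attached to a (localized) net domain $\ovr{\CC}$, and none of them is a stack. The remedy proposed in \cite{BGS} is to pass to the subcategories $\calHK_{\ovr{\CC}}(M)$ of those theories which are recovered by gluing from every cover of $M$.
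\sk

The main theorems of \cite{BGS}, namely Theorems 4.26 and 4.35,\footnote{All numbers refer to the version of \cite{BGS} dated November 2025.} say that $\calHK_{\ovr{\CC}}$ is a stack provided that the selected theories are stable under restriction. This hypothesis is verified there for $\HK^\rc$ and $\HK^{\rc,W}$. Four questions are left open. Are $\calHK$ and $\calHK^W$ stacks \cite[Remark 4.29]{BGS}? Is the improvement a stackification in the $2$-category $\Pr^R$ of locally presentable categories and right adjoints, and do such stackifications exist at all \cite[Remark 4.30]{BGS}? Do the results hold for $C^\ast$-algebras \cite[Remark 4.6]{BGS}? The aim of this paper is to answer all four affirmatively.
\sk

Our main result, Theorem \ref{theo:main}, states that $\calHK_{\ovr{\CC}}$ is a stack, and the stackification of $\HK_{\ovr{\CC}}$, for \textit{every} net domain and every localized net domain. It allows a class of target categories which contains those of \cite{BGS} and the category of $C^\ast$-algebras. The hypothesis of \cite{BGS} fails for both $\HK$ and $\HK^W$ (Example \ref{ex:fails}), so a different argument is needed. We describe gluing by a family of commuting coreflections, and we show that the improved categories carry such a family again. This argument applies also to prefactorization algebras and to theories valued in $\infty$-categories (Corollary \ref{cor:infty}), two extensions proposed in the introduction of \cite{BGS}. It further shows that relative compactness makes no difference after stackification: there are equivalences $\calHK\simeq\calHK^\rc$ and $\calHK^W\simeq\calHK^{\rc,W}$ (Theorem \ref{theo:rc}).
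\sk

The existence of stackifications does not depend on AQFT. We prove in Theorem \ref{theo:existence} that every $\Pr^R$-valued pseudo-functor on every small site has one. In dual terms this is cosheafification with values in the $2$-category $\Pr^L$ of locally presentable categories and left adjoints. Cosheafification is known for values in a presentable category or $\infty$-category \cite{Prasolov,Shimizu}, but $\Pr^L$ is not presentable. The closest result that we know is Aoki's adjoint functor theorem for presentable $2$-categories \cite{Aoki}. It does not apply directly, because costacks are defined by a limit of presentable $2$-categories and, as Aoki also shows, such limits need not be presentable. Our proof rests on a L\"owenheim-Skolem argument.
\sk

Stackification has a side effect on dynamics. The stack $\calHK^W$ has points which violate the time-slice axiom for morphisms between spacetimes (Example \ref{ex:offshell}). We therefore consider also the theories whose restrictions to all regions satisfy descent, and we prove that for them the time-slice axiom can be checked on any cover (Theorem \ref{theo:local}). This produces a stack whose pullback functors are the ordinary restrictions and whose points are precisely the locally covariant AQFTs with descent and time-slice (Theorem \ref{theo:hstack}). The Weyl algebras of the Klein-Gordon field give a $C^\ast$-algebraic point (Proposition \ref{prop:weyl}).
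\sk

Several ideas below come from earlier work. Gluing of AQFTs was developed in \cite{AB,BGS}. Our formula for it is Fredenhagen's universal algebra \cite{Fredenhagen} with the causality relations added, as in \cite{BSW}. The device of extending a cover by open sets that avoid a smaller region is taken from the proof of \cite[Theorem 4.28]{BGS}. The use of commuting coreflections is modeled on the theory of supports in triangulated categories \cite{BF}, and the proof of Theorem \ref{theo:local} resembles the non-characteristic deformation lemma of sheaf theory \cite[Section 2.7]{KS}. For locally constant factorization algebras, descent was proved by Matsuoka \cite{Matsuoka}.
\sk

The paper is organized as follows. Section \ref{sec:prelim} fixes the setting and constructs the gluing functors. Section \ref{sec:stacks} proves the main theorem, Section \ref{sec:timeslice} treats the time-slice axiom, and Section \ref{sec:existence} proves the general existence theorem. Appendix \ref{app:LS} contains the L\"owenheim-Skolem argument.

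\section{\label{sec:prelim}Preliminaries}
This section recalls the framework of \cite{BGS} and extends it to a larger class of target categories. We refer to \cite{AR} for locally presentable categories and to \cite{Minguzzi} for causality theory.

\subsection{Orthogonal categories and AQFTs}
An \textit{orthogonal category} $\ovr{\CC}$ is a small category with a symmetric relation $\perp$ on pairs of morphisms with common codomain which is stable under pre- and postcomposition. Orthogonal functors are the functors preserving $\perp$.

\begin{defi}\label{def:target}
A \textit{target} is a locally presentable category $\bA$ with a symmetric relation, called \textit{commuting}, on pairs of morphisms with common codomain, such that:
\begin{itemize}
\item[(T1)] If $f$ and $g$ commute, then so do $hf$ and $hg$.
\item[(T2)] For each $g:B\to C$ there is a subobject $Z(g)$ of $C$ such that a morphism to $C$ commutes with $g$ if and only if it factors through $Z(g)$.
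\item[(T3)] If $\{h_k\}$ is a small jointly monic family and $h_kf$ commutes with $h_kg$ for all $k$, then $f$ commutes with $g$.
\end{itemize}
We denote by $\AQFT(\ovr{\CC})$ the category of those functors $\CC\to\bA$ which send orthogonal pairs to commuting pairs.
\end{defi}

\begin{ex}
\begin{itemize}
\item[(1)] The setting of \cite[Section 4]{BGS} is $\bA=\Alg_{\mathsf{uAs}}(\TT)$, the unital associative algebras in a locally presentable closed symmetric monoidal category $\TT$. Here $Z(g)$ is the centralizer, i.e.\ the equalizer of the two maps $C\rightrightarrows[B,C]$ given by left and right multiplication.
\item[(2)] The category of unital $C^\ast$-algebras, including the zero algebra, is locally presentable \cite[Remark 4.6]{BGS}. It is a target, with $Z(g)$ the relative commutant of the image of $g$.
\end{itemize}
\end{ex}

We fix a target $\bA$ and write $I$ for its initial object. By (T2), commuting pairs are stable under precomposition and every morphism out of $I$ commutes with everything. By (T3) for the empty family, any two morphisms to the terminal object commute. Call a family of morphisms to $A$ \textit{generating} if it does not factor through a proper subobject. Pulling back $Z(g)$ shows that $f:A\to C$ commutes with $g$ as soon as its composites with a generating family do.

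It follows that $\AQFT(\ovr{\CC})$ is closed under limits and filtered colimits in the functor category, so it is locally presentable \cite[Theorem 2.48]{AR}. Restriction $F^\ast$ along an orthogonal functor preserves limits and filtered colimits, so it has a left adjoint $F_!$ \cite[Theorem 1.66]{AR}. The next lemma replaces the operadic description of $F_!$ used in \cite{BGS}.

Let $\ovr{\DD}$ be thin, i.e.\ with at most one morphism between any two objects, and let $F:\ovr{\CC}\subseteq\ovr{\DD}$ be a full subcategory with the induced orthogonality relation. For $\BBB\in\AQFT(\ovr{\CC})$ and $d\in\DD$, a \textit{commuting cocone} over $d$ is a cocone $\{\BBB(c)\to B\}_{c\to d}$, with $c\in\CC$, whose legs at $c_1$ and $c_2$ commute whenever $(c_1\to d)\perp(c_2\to d)$.

\begin{lem}\label{lem:formula}
\begin{itemize}
\item[(a)] $F_!\BBB(d)$ is the vertex of the initial commuting cocone over $d$. The legs of this cocone are generating.
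\item[(b)] $F_!$ is fully faithful.
\item[(c)] If $d\to c$ with $c\in\CC$ implies $d\in\CC$, then $F^\ast$ preserves colimits.
\end{itemize}
\end{lem}
\begin{proof}
(a) Let $P=\colim_{c\to d}\BBB(c)$. Every morphism $P\to B$ is a strong epimorphism followed by a monomorphism, and $P$ has only a set of quotients \cite[Theorem 1.58 and Proposition 1.61]{AR}. By (T1) and (T3), the cocone with vertex $B$ is commuting if and only if the one with vertex the image of $P$ is. Let $Q(d)$ be the image of $P$ in the product of all strong quotients on which the cocone is commuting. By (T3) this is a commuting cocone. It is initial and its legs are generating.

Composition stability of $\perp$ makes $Q$ a functor. If $(d_1\to d)\perp(d_2\to d)$, then the legs of $Q(d_1)$ commute in $Q(d)$ with those of $Q(d_2)$. Since they are generating, $Q\in\AQFT(\ovr{\DD})$. A morphism $\BBB\to F^\ast\AAA$ gives a commuting cocone with vertex $\AAA(d)$ for each $d$, so it extends uniquely to $Q\to\AAA$. Hence $Q=F_!\BBB$.

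(b) For $d\in\CC$ we have $P=\BBB(d)$ and the colimit cocone is already commuting. So the unit is invertible.

(c) Extension by the terminal object of $\bA$ is right adjoint to $F^\ast$.
\end{proof}

\subsection{Spacetimes and net domains}
Let $\Loc$ be a small model for the category of non-empty oriented, time-oriented and globally hyperbolic Lorentzian manifolds of dimension $m\geq1$. Its morphisms are the isometric embeddings which preserve both orientations and have causally convex open image. Two morphisms are orthogonal if their images are causally disjoint, and the objects of $\AQFT(\ovr{\Loc})$ are the \textit{locally covariant} theories.

The Cauchy development $D_M(U)$ consists of the points $p$ such that every inextendable causal curve through $p$ meets $U$. It is causally convex and open if $U$ is. An inclusion $U\subseteq V$ of causally convex opens is a \textit{Cauchy morphism} if $U$ contains a Cauchy surface of $V$, or equivalently if $V\subseteq D_M(U)$. A theory satisfies the \textit{time-slice axiom} if it inverts all Cauchy morphisms. We call $U$ \textit{$D$-stable} if $D_M(U)=U$.

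There are two choices for the poset $\BB(M)$ of \textit{admissible} subsets of $M$: all causally convex opens, or the $D$-stable ones. In both cases we include $\emptyset$. We use only the following properties.
\begin{itemize}
\item[(B1)] $M$ is admissible, and admissible sets are closed under finite intersections and under preimages along $\Loc$-morphisms. For $\emptyset\neq U\in\BB(M)$ one has $\BB(U)=\dn U:=\{V\in\BB(M):V\subseteq U\}$.
\item[(B2)] For $U\in\BB(M)$, the family
\begin{equation}
U^\circ\,:=\,\{U'\in\BB(M):\cl(U')\subseteq U\}
\end{equation}
covers $U$. For each $U'\in U^\circ$, the admissible sets disjoint from $U'$ cover $M\setminus U$.
\end{itemize}
Property (B1) follows from the identity $f(D_M(U))=D_N(f(U))\cap f(M)$ for $f:M\to N$ \cite[Lemma D.4]{BGS}. Property (B2) holds when $\BB(M)$ is a basis of the topology. This is so for causally convex opens by strong causality, and for $D$-stable ones with $m\geq2$ by \cite[Proposition D.1]{BGS}. For $m=1$ the $D$-stable opens are the unions of connected components, and (B2) is obvious.

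\begin{defi}\label{def:domain}
A \textit{domain} is a functor $\ovr{\CC(-)}$ from $\Loc$ to thin orthogonal categories such that, for admissible $U,U'\subseteq M$ and with the convention $\CC(\emptyset)=\emptyset$:
\begin{itemize}
\item[(i)] $\ovr{\CC(U)}\to\ovr{\CC(M)}$ is the inclusion of a full subcategory with the induced orthogonality relation.
\item[(ii)] If there is a morphism in $\CC(M)$ from $c\in\CC(U)$ to $c'\in\CC(U')$, then $c\in\CC(U\cap U')$.
\end{itemize}
We put $\HK_{\ovr{\CC}}(M):=\AQFT(\ovr{\CC(M)})$ and let $\Loc$-morphisms act by restriction.
\end{defi}

For the two choices of $\BB$, these are the \textit{net domains} and the \textit{localized net domains} of \cite[Definitions 4.7 and 4.13]{BGS}.

\begin{ex}\label{ex:domains}
The poset $\COpen(M)$ of non-empty causally convex opens and its subposet $\RC(M)$ of relatively compact ones, with causal disjointness as $\perp$, are net domains. They define $\HK$ and $\HK^\rc$. Their localizations at the Cauchy morphisms have the same objects and the same description of $\perp$, with a morphism $U\to V$ if and only if $U\subseteq D_M(V)$. These are localized net domains, and they define $\HK^W$ and $\HK^{\rc,W}$. See \cite[Examples 2.10, 4.8 and 4.14]{BGS}.
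\end{ex}

\subsection{Locally presentable categories and stacks}
The $2$-categories $\Pr^L$ and $\Pr^R$ have small bilimits, which are computed in $\CAT$. Passing to adjoints identifies each with the other, with $1$- and $2$-morphisms reversed. Thus a bicolimit in $\Pr^L$ is the bilimit of the diagram of right adjoints, see \cite{Bird} and \cite[Section 2.3]{BGS}. For a pseudo-functor $X:\Loc^\op\to\Pr^R$ we write $f_!\dashv f^\ast:=X(f)$. The functors $f_!$ form a pseudo-functor $X^\dagger:\Loc\to\Pr^L$. We set $X(\emptyset):=\mathbf{1}$, the terminal category.

A \textit{sieve} on $M$ is a downward closed subset $S\subseteq\BB(M)$ containing $\emptyset$. It is \textit{covering} if its union is $M$. Restriction gives an adjunction
\begin{equation}
j_{S!}\,:\,X(S):=\bilim_{U\in S}X(U)~\rightleftarrows~X(M)\,:\,j_S^\ast\quad.
\end{equation}
The usual descent category of a cover is equivalent to $X(S)$ for the sieve $S$ that it generates \cite[Section 4.1]{Vistoli}. So $X$ is a \textit{stack} if $j_S^\ast$ is an equivalence for all $M$ and all covering sieves. In this case $X^\dagger$ is called a \textit{costack}. A morphism $\pi:X\Rightarrow X'$ to a stack is a \textit{stackification} if
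\begin{equation}\label{eqn:universal}
(-)\circ\pi\,:\,\HOM(X',Y)~\longrightarrow~\HOM(X,Y)
\end{equation}
is an equivalence for every stack $Y:\Loc^\op\to\Pr^R$. Here $\HOM$ is the category of pseudo-natural transformations and modifications.

\begin{defi}\label{def:plus}
We denote by $X^+(M)\subseteq X(M)$ the full subcategory of objects $x$ which \textit{satisfy descent}, i.e.\ for which the counit $j_{S!}j_S^\ast x\to x$ is invertible for every covering sieve $S$. For $X=\HK_{\ovr{\CC}}$ this is the category $\calHK_{\ovr{\CC}}(M)$ of \cite[Definitions 4.18 and 4.31]{BGS}.
\end{defi}

\begin{rem}\label{rem:topologies}
For $m\geq2$ the two choices of $\BB$ define the same stacks. Indeed, let $X$ be a stack for $D$-stable covers, let $S$ be a covering sieve of causally convex opens, and let $S'\subseteq S$ be the sieve of causally convex opens generated by the $D$-stable members of $S$. Then $S'$ is covering, and for each $V\in S$ the sieve $S'\cap\dn V$ is generated by a $D$-stable cover of $V$. Hence $X|_S$ is right Kan extended from $S'$, and $X(S)\simeq X(S')\simeq X(M)$.
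\end{rem}

\section{\label{sec:stacks}Haag-Kastler stacks}
We first isolate the properties of $\HK_{\ovr{\CC}}$ that govern gluing. We then show that they are inherited by the subcategories of Definition \ref{def:plus}, although the restriction functors change.

\subsection{Preparations}
Let $X:\Loc^\op\to\Pr^R$ be a pseudo-functor and let $\iota_U:U\to M$ be the inclusion of an admissible subset. We write $X_U\subseteq X(M)$ for the essential image of $\iota_{U!}$ and $e_U:=\iota_{U!}\,\iota_U^\ast$.

\begin{defi}
We say that $X$ \textit{has supports} if, for all $M$ and all $U,V\in\BB(M)$, the functor $\iota_{U!}$ is fully faithful, $e_U$ preserves colimits, and $e_V(X_U)\subseteq X_{U\cap V}$.
\end{defi}

\begin{propo}\label{prop:supports}
For every domain and every target, $\HK_{\ovr{\CC}}$ has supports.
\end{propo}
\begin{proof}
The first condition is Lemma \ref{lem:formula}(b). The second follows from Lemma \ref{lem:formula}(c), whose hypothesis is a special case of Definition \ref{def:domain}(ii). For the third, let $\AAA=\iota_{U!}\BBB$ and $d\in\CC(V)$. Every $c\in\CC(U)$ with $c\to d$ lies in $\CC(U\cap V)$. By Lemma \ref{lem:formula}(a), $\iota_V^\ast\AAA$ is therefore the extension to $V$ of the restriction of $\BBB$ to $U\cap V$.
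\end{proof}

The following lemma will be applied twice, to $X(M)$ and to $X^+(M)$. We regard coreflectors as endofunctors.

\begin{lem}\label{lem:gluing}
Let $\EE$ be locally presentable and let $\{\EE_U\}_{U\in\BB(M)}$ be an increasing family of replete, coreflective and locally presentable full subcategories, where $\EE_\emptyset$ consists of the initial objects. Suppose that the coreflectors $e_U$ preserve colimits and that $e_V(\EE_U)\subseteq\EE_{U\cap V}$. For a sieve $S$, let $\EE_S$ be the closure of $\bigcup_{U\in S}\EE_U$ under colimits.
\begin{itemize}
\item[(a)] The canonical functor $\bicolim_{U\in S}\EE_U\to\EE$ in $\Pr^L$ is fully faithful with essential image $\EE_S$. The coreflector onto $\EE_S$ is $e_S=\colim_{U\in S}e_U$.
\item[(b)] The functor $e_S$ preserves colimits, and $e_S(\EE_T)\subseteq\EE_{S\cap T}$ for every sieve $T$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The bicolimit is the bilimit along the coreflectors. Its objects are the diagrams $(x_U)_{U\in S}$ in $\EE$ such that, for $U'\subseteq U$, the map $x_{U'}\to x_U$ is the coreflection of $x_U$ into $\EE_{U'}$. The canonical functor sends such a diagram to its colimit, and its right adjoint is $x\mapsto(e_Ux)_{U\in S}$. For $U,V\in S$ the object $e_Vx_U$ lies in $\EE_{U\cap V}$, so it is the coreflection $x_{U\cap V}$ of $x_U$. Hence
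\begin{equation}
e_V\colim_{U\in S}x_U\,\cong\,\colim_{U\in S}e_Vx_U\,\cong\,\colim_{U\in S}x_{U\cap V}\,\cong\,x_V\quad.
\end{equation}
The last step uses that $(-)\cap V:S\to\dn V$ is right adjoint to the inclusion, hence final. The composite is inverse to the unit, so the canonical functor is fully faithful. Its essential image is closed under colimits, contains $\EE_U$ for $U\in S$, and is contained in $\EE_S$.

(b) The functor $e_S$ is a colimit of colimit-preserving functors. For $V\in S$ and $U\in T$ we have $e_V(\EE_U)\subseteq\EE_{U\cap V}\subseteq\EE_{S\cap T}$, and the claim follows by taking colimits.
\end{proof}

If $X$ has supports, the lemma applies to the subcategories $X_U\subseteq X(M)$. It shows that $j_{S!}$ is fully faithful with essential image $X_S$, and therefore
\begin{equation}\label{eqn:intersection}
X^+(M)\,=\,\bigcap_{S\text{ covering}}X_S\quad.
\end{equation}
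This is a small bilimit in $\Pr^L$. So $X^+(M)$ is locally presentable and coreflective in $X(M)$, with a coreflector $\pi_M$. For $f:M\to N$ and $V\in\BB(N)$, the functor $f_!$ preserves colimits and maps $X_{f^{-1}(V)}$ into $X_V$. By (B1) it maps $X^+(M)$ into $X^+(N)$. Passing to right adjoints, we obtain a pseudo-functor $X^+:\Loc^\op\to\Pr^R$ with $X^+(f)=\pi_Mf^\ast$, and a morphism $\pi:X\Rightarrow X^+$. For $X=\HK_{\ovr{\CC}}$ this is the improved pseudo-functor $\calHK_{\ovr{\CC}}$ of \cite[Definitions 4.23 and 4.32]{BGS}.

\begin{rem}\label{rem:explicit}
For $X=\HK_{\ovr{\CC}}$, the category $X_S$ is the essential image of the extension functor along $\CC(S):=\bigcup_{U\in S}\CC(U)\subseteq\CC(M)$. This image is closed under colimits and contains $X_U$ for $U\in S$, so it contains $X_S$. Conversely, if $\AAA$ lies in the image, then $e_S\AAA\to\AAA$ is a morphism in the image which is invertible on $\CC(S)$, hence invertible. Lemma \ref{lem:formula}(a) thus describes descent explicitly.
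\end{rem}

\subsection{Descent and the universal property}
\begin{theo}\label{theo:abstract}
If $X$ has supports, then $X^+$ is a stack and $\pi:X\Rightarrow X^+$ is a stackification.
\end{theo}
\begin{proof}
Fix $M$. By Lemma \ref{lem:gluing}(b), $e_T(X_S)\subseteq X_S$ for all sieves $S$ and $T$. Hence every $e_T$ preserves $X^+(M)$.

For $U\in\BB(M)$, let $X^+_U$ be the essential image of $X^+(U)$ under $\iota_{U!}$. We claim that
\begin{equation}\label{eqn:key}
X^+_U\,=\,X^+(M)\cap X_{U^\circ}\quad.
\end{equation}
Since $\iota_{U!}$ is fully faithful and preserves colimits, $X^+_U$ is the intersection of the $X_R$ over all sieves $R\subseteq\dn U$ with union $U$. One such sieve is $U^\circ$, and $S\cap\dn U$ is another whenever $S$ covers $M$. This gives the inclusion $\subseteq$. Conversely, let $x\in X^+(M)\cap X_{U^\circ}$ and let $R$ be such a sieve. For $U'\in U^\circ$, the sieve
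\begin{equation}
S\,:=\,R\cup\{V\in\BB(M):V\cap U'=\emptyset\}
\end{equation}
covers $M$ by (B2), and $S\cap\dn U'\subseteq R$. As $x\in X_S$, Lemma \ref{lem:gluing}(b) gives $e_{U'}x\in X_R$. Hence $x\cong\colim_{U'\in U^\circ}e_{U'}x$ lies in $X_R$, which proves \eqref{eqn:key}.

It follows that the coreflector of $X^+(M)$ onto $X^+_U$ is the restriction of $e_{U^\circ}$, which preserves colimits. Since $U^\circ\cap V^\circ=(U\cap V)^\circ$, it also follows that $e_{V^\circ}(X_U^+)\subseteq X^+_{U\cap V}$. So Lemma \ref{lem:gluing} applies to the family $X^+_U\subseteq X^+(M)$. For every sieve $S$, the functor
\begin{equation}\label{eqn:codescent}
\bicolim_{U\in S}X^+(U)~\longrightarrow~X^+(M)
\end{equation}
is thus fully faithful, and its image is the closure of $\bigcup_{U\in S}X_U^+$ under colimits.

Suppose that $S$ is covering. Then so is $T:=\bigcup_{U\in S}U^\circ$, and each $x\in X^+(M)$ is the colimit of the objects $e_{U'}x$ with $U'\in T$. If $U'\in U^\circ$, then $e_{U'}x\in X^+_U$ by \eqref{eqn:key}. Hence \eqref{eqn:codescent} is an equivalence, and $X^+$ is a stack.

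For the universal property, let $Y$ be a stack and $\phi:Y^\dagger\Rightarrow X^\dagger$ a morphism in $\Pr^L$. For a covering sieve $S$ on $M$, every $y\in Y(M)$ satisfies $y\cong j_{S!}j_S^\ast y\cong\colim_{U\in S}\iota_{U!}\iota_U^\ast y$. Therefore
\begin{equation}
\phi_M(y)\,\cong\,\colim_{U\in S}\,\iota_{U!}\,\phi_U(\iota_U^\ast y)\,\in\,X_S\quad.
\end{equation}
So every $\phi$ takes values in the full subcategories $X^+(M)$, and $\HOM(Y^\dagger,X^{+\dagger})\to\HOM(Y^\dagger,X^\dagger)$ is an equivalence. Passing to right adjoints gives \eqref{eqn:universal}.
\end{proof}

Combining this with Proposition \ref{prop:supports}, we obtain our main result.

\begin{theo}\label{theo:main}
Let the target be arbitrary, e.g.\ $\Alg_{\mathsf{uAs}}(\TT)$ or $C^\ast$-algebras. For every net domain, $\calHK_{\ovr{\CC}}$ is a stack for the causally convex open covers. For every localized net domain, it is a stack for the $D$-stable ones. In both cases $\pi:\HK_{\ovr{\CC}}\Rightarrow\calHK_{\ovr{\CC}}$ is a stackification in $\Pr^R$. This applies in particular to $\calHK$, $\calHK^W$, $\calHK^\rc$ and $\calHK^{\rc,W}$.
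\end{theo}

By Remark \ref{rem:topologies}, for $m\geq2$ the time-sliced stacks satisfy descent for all causally convex open covers as well.

\begin{cor}\label{cor:infty}
Let $\TT$ be a presentable symmetric monoidal $\infty$-category whose tensor product preserves colimits in each variable. Let $\cO(-)$ be a functor from $\Loc$ to small colored operads such that $\cO(U)\subseteq\cO(M)$ is a full suboperad for admissible $U$. Suppose that any color of $\cO(U)$ which is an input of an operation with output in $\cO(U')$ lies in $\cO(U\cap U')$, where $\cO(\emptyset)$ has no colors. Then, for $X(M):=\Alg_{\cO(M)}(\TT)$, the functor $X^+$ is a stack of presentable $\infty$-categories and it is the stackification of $X$.
\end{cor}
\begin{proof}
The proofs of Lemma \ref{lem:gluing} and Theorem \ref{theo:abstract} hold verbatim for presentable $\infty$-categories, since the facts about $\Pr^L$ and $\Pr^R$ that they use remain valid \cite[Section 5.5.3]{HTT}. It remains to see that $X$ has supports. By \cite[Sections 3.1.3 and 3.2.3]{HA}, $X(M)$ is presentable and its sifted colimits are computed color-wise. Moreover $\iota_{U!}\BBB(d)$ is the colimit of $\BBB(c_1)\otimes\dots\otimes\BBB(c_n)$ over the category of operations $(c_1,\dots,c_n)\to d$ with inputs in $\cO(U)$. For $d\in\cO(U)$ this category has a terminal object, so $\iota_{U!}$ is fully faithful. For $d\in\cO(V)$ it involves only inputs in $\cO(U\cap V)$, so $e_V(X_U)\subseteq X_{U\cap V}$. The analogous formula for free algebras shows that $\iota_U^\ast$ commutes with the free algebra functors, so it preserves coproducts of free algebras. It also preserves sifted colimits, and every algebra is a geometric realization of free ones. Hence it preserves all colimits.
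\end{proof}

The corollary covers the AQFT operads \cite{BSW} of all domains. It also covers the prefactorization operad, whose colors are the non-empty causally convex opens and whose operations are the inclusions of pairwise disjoint families.

\subsection{Relative compactness}
\begin{theo}\label{theo:rc}
Restriction to relatively compact regions induces equivalences of stacks $\calHK\simeq\calHK^\rc$ and $\calHK^W\simeq\calHK^{\rc,W}$.
\end{theo}
\begin{proof}
Let $(X',X)$ be $(\HK^\rc,\HK)$ or $(\HK^{\rc,W},\HK^W)$, and let $i$ be the inclusion of the domains. By Lemma \ref{lem:formula}(b), the morphism $i_!:X'^{\dagger}\Rightarrow X^\dagger$ has fully faithful components. We use it to regard $X'(M)$ as a subcategory of $X(M)$ which is closed under colimits. Then $X'_S\subseteq X_S$ for all sieves $S$.

Let $S$ be covering. If $U'$ is admissible and relatively compact in $U\in S$, then every region of $U'$ is relatively compact in $U$, so $X_{U'}\subseteq X'_U$. These $U'$ generate a covering sieve $T$ with $X_T\subseteq X'_S$. (In the time-sliced case with $m=1$, take instead the connected components $U'$ of $U$, on which the two domains are equivalent.) So the intersections \eqref{eqn:intersection} for $X'$ and $X$ agree. Hence $i_!$ restricts to an equivalence $X'^{+\dagger}\simeq X^{+\dagger}$, with inverse $i^\ast$.
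\end{proof}

These equivalences do not respect the ordinary restriction functors. In fact, Assumptions 4.24 and 4.33 of \cite{BGS} require that restriction to an admissible subset preserve descent, and both are false without relative compactness.

\begin{ex}\label{ex:fails}
Consider $\HK$ or $\HK^W$, and put $\widetilde V:=V$ or $\widetilde V:=D_N(V)$ respectively. Let $M\subseteq N$ be admissible and not closed, pick $p\in\cl(M)\setminus M$, and let $A\in\bA$ be non-initial. Define
\begin{equation}
\AAA(V)\,:=\,\begin{cases}A&\text{if $\widetilde V\supseteq M\cap O$ for some neighborhood $O$ of $p$,}\\ I&\text{otherwise,}\end{cases}
\end{equation}
with the evident structure maps. Two causally disjoint regions cannot both have the value $A$, so $\AAA$ is a theory on $N$. For admissible $U\ni p$, Lemma \ref{lem:formula}(a) gives $e_U\AAA(V)=\AAA(\widetilde V\cap U)=\AAA(V)$, where we read $\AAA(\emptyset)$ as $I$. Thus $\AAA\in X_U$ for every such $U$, and $\AAA$ satisfies descent. Its restriction to $M$ has the value $A$ on $M$. However, it is the initial theory on every admissible $U'$ whose closure in $N$ lies in $M$, and these sets cover $M$. So the restriction does not satisfy descent.
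\end{ex}

\section{\label{sec:timeslice}The time-slice axiom}
A \textit{point} of a pseudo-functor $X$ is a family of objects $x_M\in X(M)$ with coherent isomorphisms $x_M\cong X(f)(x_N)$ for all $f:M\to N$. Restricting a locally covariant theory to the regions of each $M$ gives an equivalence from $\AQFT(\ovr{\Loc})$ to the points of $\HK$, which respects the time-slice axiom \cite[Theorem 3.8 and Corollary 3.14]{BGS}. The proof uses only that commuting pairs are stable under composition, so it works for every target.

\subsection{Points of the time-sliced stack}
The points of $\HK^W$ whose components satisfy descent embed fully faithfully into the points of $\calHK^W$ \cite[Proposition 4.36]{BGS}. This embedding is not an equivalence.

\begin{ex}\label{ex:offshell}
Let $m\geq2$ and let the target be complex algebras or $C^\ast$-algebras. For $p\in M$, define $\delta_p\in\HK^W(M)$ by $\delta_p(V)=\mathbb{C}^2$ if $p\in D_M(V)$ and $\delta_p(V)=\mathbb{C}$ otherwise. As in Example \ref{ex:fails}, $\delta_p$ satisfies descent, hence so does $\AAA_M:=\coprod_{p\in M}\delta_p$. For $f:M\to N$, the evident maps $\delta_p\to f^\ast\delta_{f(p)}$ induce morphisms $\alpha_f:\AAA_M\to f^\ast\AAA_N$ which are compatible with composition.

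If both $U$ and $f(U)$ are $D$-stable, then both sides of $\alpha_f$ restrict to $\AAA_U$, because restriction to admissible subsets preserves coproducts. Such $U$ generate a covering sieve $S$. So $e_S\alpha_f$ is invertible, and hence so is $\pi_M\alpha_f$. This defines a point of $\calHK^W$.

For a point in the image of the embedding, the $\alpha_f$ themselves would be invertible. But let $f$ be a Cauchy morphism which is not surjective. The characters of $\AAA_N(f(M))\cong\AAA_N(N)$ are the morphisms from $\AAA_N$ to the constant theory $\mathbb{C}$, i.e.\ the families of characters of $\mathbb{C}^2$ indexed by $N$. Two families which differ only outside $f(M)$ agree on $\AAA_M(M)$. So $\AAA_M(M)\to\AAA_N(N)$ is not invertible.
\end{ex}

By Theorem \ref{theo:rc}, the stack $\calHK^{\rc,W}$ has the same points as $\calHK^W$. We now construct a stack whose points do obey the time-slice axiom.

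\subsection{Locality of the time-slice axiom}
For the rest of this section, all causally convex opens are admissible.

\begin{defi}
We denote by $\calHK^{\hh}(M)\subseteq\HK(M)$ the full subcategory of theories with \textit{hereditary descent}, i.e.\ whose restriction to every $V\in\COpen(M)$ lies in $\calHK(V)$. We denote by $\calHK^{\hh,W}(M)$ its full subcategory of theories satisfying the time-slice axiom. Both are $2$-subfunctors of $\HK$.
\end{defi}

By Remark \ref{rem:explicit}, hereditary descent means that $\AAA(V)$ is the vertex of the initial commuting cocone on $R$, for every $V$ and every covering sieve $R$ on $V$.

\begin{lem}\label{lem:cap}
Let $S$ be a covering sieve on $M$ and let $V\subsetneq M$ be a causally convex open containing a Cauchy surface $\Sigma$ of $M$. There is $Y\in S$ such that $V':=V\cup Y$ is causally convex and strictly larger than $V$, and such that the following holds. For every compact $K\subseteq V$, possibly empty, the set $Y_K:=Y\setminus(J^+(K)\cup J^-(K))$ is causally convex and open. If it is non-empty, then $Y_K\cap V\subseteq Y_K$ is a Cauchy morphism.
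\end{lem}
\begin{proof}
The sets $J^\pm(V)$ are open, their union is $M$ and their intersection is $V$. Reversing time if necessary, we may assume that
\begin{equation}
F\,:=\,M\setminus J^-(V)\,=\,J^+(V)\setminus V
\end{equation}
is non-empty. It is closed, and $J^+(F)=F\subseteq J^+(\Sigma)$. For $q\in F$, the set $C_q:=J^-(q)\cap F$ is closed in the compact set $J^-(q)\cap J^+(\Sigma)$. Let $p$ minimize a time function on some $C_q$. Then $C_p=\{p\}$. Choose $O\in S$ containing $p$, and a sequence $p_n\in I^+(p)$ which decreases causally to $p$. The compact sets $C_{p_n}$ decrease, and their intersection is $C_p$ because the causal relation is closed. So $C_{p'}\subseteq O$ for some $p'=p_n$. Put
\begin{equation}
V'\,:=\,J^+(V)\cap\big(J^-(V)\cup I^-(p')\big)\,=\,V\cup\big(F\cap I^-(p')\big)\quad,\qquad Y\,:=\,V'\cap O\quad.
\end{equation}
The set $V'$ is the intersection of an open future set and an open past set, so it is causally convex and open. It contains $p\notin V$, and $V'\setminus V\subseteq C_{p'}\subseteq O$ gives $V'=V\cup Y$. The sets $J^\pm(K)$ are closed, so $Y_K$ is causally convex and open for the same reason.

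It remains to show that $Y_K\subseteq D_M(Y_K\cap V)$. Let $x\in Y_K\setminus V$, so that $x\in F\cap I^-(p')$. Let $\gamma$ be a past-directed and past-inextendable causal curve with $\gamma(0)=x$. It meets $\Sigma$, so it leaves $F$, and $\gamma^{-1}(F)=[0,s]$ for some $s$. The point $\gamma(s)$ lies in $F\cap I^-(p')\subseteq Y$. It is not in $J^+(K)$ because $x$ is not, and it is not in $J^-(K)\subseteq J^-(V)$ because it lies in $F$. So $\gamma(s)\in Y_K$. As $Y_K$ is open, $\gamma(s')\in Y_K\setminus F\subseteq V$ for $s'$ slightly larger than $s$.
\end{proof}

\begin{theo}\label{theo:local}
Let $\AAA\in\calHK^{\hh}(M)$. If the restrictions of $\AAA$ to the members of some causally convex open cover satisfy the time-slice axiom, then so does $\AAA$.
\end{theo}
\begin{proof}
Let $S$ be the sieve generated by the cover. The hypotheses pass to causally convex opens, so it suffices to treat Cauchy morphisms of the form $V_0\subseteq M$. Consider the causally convex opens $V\supseteq V_0$ for which $\AAA(V_0)\to\AAA(V)$ is invertible. For a chain $\{V_\alpha\}$ of them, every cocone on the generated sieve is commuting, so descent gives $\AAA(\bigcup_\alpha V_\alpha)=\colim_\alpha\AAA(V_\alpha)$. By Zorn's lemma there is a maximal such $V$.

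Suppose that $V\neq M$, and take $Y$ and $V'$ from Lemma \ref{lem:cap}. By the time-slice axiom on $Y$, the map $\AAA(Y\cap V)\to\AAA(Y)$ is invertible. Define
\begin{equation}
g\,:\,\AAA(Y)\,\cong\,\AAA(Y\cap V)~\longrightarrow~\AAA(V)\quad.
\end{equation}
Together with the identity of $\AAA(V)$, this gives a cocone on the sieve generated by $V$ and $Y$. We claim that it is commuting.

Only causally disjoint regions $W_1\subseteq V$ and $W_2\subseteq Y$ need attention. By descent, $\AAA(W_1)$ is generated by the $\AAA(W)$ for which $K:=\cl(W)$ is compact and contained in $W_1$. So we may replace $W_1$ by such a $W$. Then $W_2\subseteq Y_K$. By the time-slice axiom on $Y$, the leg at $W_2$ factors as
\begin{equation}
\AAA(W_2)~\longrightarrow~\AAA(Y_K)\,\cong\,\AAA(Y_K\cap V)~\longrightarrow~\AAA(V)\quad.
\end{equation}
Since $Y_K\cap V$ and $W$ are causally disjoint subsets of $V$, the claim follows.

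Descent on $V'$ now gives a left inverse $r$ of $u:\AAA(V)\to\AAA(V')$ which restricts to $g$ on $\AAA(Y)$. The morphism $ur$ agrees with the identity on $\AAA(V)$ and on $\AAA(Y)\cong\AAA(Y\cap V)$, so it is the identity. Hence $u$ is invertible, contradicting the maximality of $V$.
\end{proof}

\begin{theo}\label{theo:hstack}
For every target, $\calHK^{\hh}$ and $\calHK^{\hh,W}$ are $\CAT$-valued stacks for the causally convex open covers. The points of $\calHK^{\hh}$ are the locally covariant theories whose restriction to each $M$ satisfies descent. The points of $\calHK^{\hh,W}$ are those among them which satisfy the time-slice axiom.
\end{theo}
\begin{proof}
Write $X=\HK$ and let $S$ be a covering sieve on $M$. The functor $j_S^\ast$ restricts to an equivalence $X_S\simeq X(S)$, and $\calHK^{\hh}(M)\subseteq X_S$. So it suffices to show that $\AAA\in X_S$ has hereditary descent if its restrictions to all $U\in S$ do. Let $R$ be a covering sieve on $V\in\COpen(M)$. For $U\in S$, descent on $U\cap V$ gives $e_{U\cap V}\AAA\in X_R$. Hence $e_V\AAA\cong\colim_{U\in S}e_{U\cap V}\AAA$ lies in $X_R$, as required. Thus $\calHK^{\hh}$ is a stack, and by Theorem \ref{theo:local} so is $\calHK^{\hh,W}$.

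The points of these full $2$-subfunctors are the points of $\HK$ with components in the respective subcategories. For a locally covariant theory, descent on all spacetimes is automatically hereditary.
\end{proof}

\subsection{A \texorpdfstring{$C^\ast$}{C*}-algebraic point}
Descent for the Klein-Gordon field was verified in \cite[Example 4.39]{BGS} for the algebra of smeared fields. We prove the counterpart for Weyl algebras. Let $P$ be the Klein-Gordon operator and let $L(M)=C_c^\infty(M,\mathbb{R})/PC_c^\infty(M,\mathbb{R})$, with its usual symplectic form $\tau$. The Weyl algebra $\WWW(M)$ is the universal $C^\ast$-algebra on unitaries satisfying $w(\varphi)w(\psi)=e^{-i\tau(\varphi,\psi)/2}w(\varphi+\psi)$. It defines a locally covariant theory, and both $L$ and $\WWW$ satisfy the time-slice axiom \cite{BFV}. The elements $z\,w(\varphi)$ with $|z|=1$ form a central extension $H(M)$ of $L(M)$ by $\mathrm{U}(1)$.

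\begin{propo}\label{prop:weyl}
For $m\geq2$, the theory $\WWW$ is a point of the $C^\ast$-algebraic stack $\calHK^{\hh,W}$.
\end{propo}
\begin{proof}
Let $S$ be a covering sieve on $M$ and consider a commuting cocone on $S$ with vertex $B$. We must show that it factors uniquely through $\WWW(M)$. Uniqueness follows from partitions of unity. For existence, consider the induced cocone with vertex $B\times\WWW(M)$. For an open set $V$, let $\Gamma_V$ be the group of unitaries in $B\times\WWW(M)$ generated by the images of the $H(U)$ with $U\in S$ and $U\subseteq V$. By partitions of unity, the group of a union of opens is generated by the groups of its members.

Choose a spacelike Cauchy surface $\Sigma$. As in \cite[Example 4.39]{BGS}, which follows \cite{DL}, choose for each $p\in\Sigma$ a metric ball in $\Sigma$ around $p$ such that the Cauchy development of the ball of thrice the radius lies in $S$. Let $V_p$ be the Cauchy development of the smaller ball. Any two $V_p$ are either causally disjoint or contained in a common member of $S$. Their union $V_0$ is causally convex, and $\Gamma_{V_0}/\mathrm{U}(1)$ is abelian.

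By Zorn's lemma there is a maximal causally convex open $V\supseteq V_0$ with $\Gamma_V=\Gamma_{V_0}$. If $V\neq M$, Lemma \ref{lem:cap} gives $Y\in S$ with $H(Y\cap V)\cong H(Y)$, so that $\Gamma_{V\cup Y}=\Gamma_V$. This is impossible, so $\Gamma_M/\mathrm{U}(1)$ is abelian.

Partitions of unity give $C_c^\infty(M)=\colim_{U\in S}C_c^\infty(U)$, and hence $L(M)=\colim_{U\in S}L(U)$. We obtain a surjection $L(M)\to\Gamma_M/\mathrm{U}(1)$ whose composite with the projection to $H(M)/\mathrm{U}(1)=L(M)$ is the identity. So the projection $\Gamma_M\to H(M)$ is an isomorphism. Its inverse provides Weyl generators in $B$, and hence the required morphism $\WWW(M)\to B$.
\end{proof}

\section{\label{sec:existence}Existence of stackifications}
Theorem \ref{theo:abstract} identifies the stackification of a pseudo-functor with supports. In this section we show that a stackification exists without any hypothesis. The proof is for ordinary categories, and it does not give an explicit model. Stacks and stackifications on a site are defined as before, using its covering sieves.

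\begin{theo}\label{theo:existence}
For every small site $\CC$, every pseudo-functor $X:\CC^\op\to\Pr^R$ has a stackification.
\end{theo}

For a regular cardinal $\mu$, let $\Pr_\mu\subseteq\Pr^L$ consist of the locally $\mu$-presentable categories and the left adjoints which preserve $\mu$-presentable objects. We use two known facts.
\begin{itemize}
\item[(P1)] Every small diagram in $\Pr^L$ lies in $\Pr_\mu$ for all sufficiently large regular $\mu$.
\item[(P2)] With invertible $2$-morphisms, $\Pr_\mu$ is a presentable $(2,1)$-category. The inclusion $\Pr_\mu\to\Pr^L$ preserves small bicolimits. For uncountable $\mu$ it also preserves bipullbacks.
\end{itemize}
See \cite[Lemma 4.8.4.2]{HA} and \cite[Sections 2.1 and 3.1]{Aoki} for the $\infty$-categorical statements, of which ours are the truncations. The statement about bipullbacks goes back to Ulmer and Bird, see \cite{Bird,Positselski}. The new ingredient is the following factorization, which is proved in Appendix \ref{app:LS}.

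\begin{propo}\label{prop:factor}
Let $\mu$ be an uncountable regular cardinal which exceeds the number of morphisms and the number of covering sieves of $\CC$. Let $F:\CC\to\Pr_\mu$ be a pseudo-functor and let $G:\CC\to\Pr^L$ be a costack. Then every $\phi:G\Rightarrow F$ in $\Pr^L$ is isomorphic to a composite
\begin{equation}
G~\stackrel{\eta}{\Longrightarrow}~H~\stackrel{\psi}{\Longrightarrow}~F\quad,
\end{equation}
where $H$ is a costack, and both $H$ and $\psi$ lie in $\Pr_\mu$.
\end{propo}

\begin{proof}[Proof of Theorem \ref{theo:existence}]
Put $F:=X^\dagger$, and choose $\mu$ as in Proposition \ref{prop:factor} such that $F$ lies in $\Pr_\mu$. Write $\Map$ for the groupoid of pseudo-natural transformations in $\Pr^L$ and invertible modifications. Write $\Map_\mu$ for its full subgroupoid of transformations in $\Pr_\mu$.

By (P2), the costacks among the pseudo-functors $\CC\to\Pr_\mu$ are the objects on which a set of transformations between colimit-preserving functors of presentable $(2,1)$-categories is invertible. They therefore form a presentable and coreflective subcategory \cite[Proposition 5.5.3.13 and Corollary 5.5.2.9]{HTT}, see also \cite{Shimizu}. Let $\epsilon_0:K\Rightarrow F_0:=F$ be the coreflection. We show that it is universal among all costacks in $\Pr^L$.

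Define inductively $F_{n+1}:=K\times_{F_n}K$, with diagonal $\epsilon_{n+1}:K\Rightarrow F_{n+1}$. By (P2) these are bipullbacks both in $\Pr_\mu$ and in $\Pr^L$. The diagonal of an equivalence is an equivalence, so $\Map_\mu(H,K)\to\Map_\mu(H,F_n)$ is an equivalence for every $n$ and every costack $H$ in $\Pr_\mu$. Proposition \ref{prop:factor}, applied to $F_n$, now shows that
\begin{equation}
\Map(G,K)~\longrightarrow~\Map(G,F_n)
\end{equation}
is essentially surjective for every $n$ and every costack $G$ in $\Pr^L$. For $n=0,1,2$ this says that $\Map(G,K)\to\Map(G,F)$ is essentially surjective, full and faithful.

The object-wise copower of $G$ with the arrow category is again a costack, because copowers commute with bicolimits. Morphisms out of it are the modifications between morphisms out of $G$, invertible or not. Applying the previous paragraph also to this copower shows that $\HOM(G,K)\to\HOM(G,F)$ is an equivalence. Passing to right adjoints completes the proof.
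\end{proof}

\appendix
\section{\label{app:LS}Technical details for Proposition \ref{prop:factor}}
The idea is to approximate $G$ by its intersections with elementary submodels of size less than $\mu$. Each intersection satisfies a relative form of the costack condition, and $H$ is assembled from all of them.

Smallness refers to a Grothendieck universe. Fix a limit ordinal $\theta$ such that the universe and all data under consideration are elements of the stage $V_\theta$ of the cumulative hierarchy. A \textit{model} is an elementary submodel $\N\prec(V_\theta,\in)$ of small cardinality which has the universe as an element. Every true existential statement with parameters in $\N$ then has a witness in $\N$, see \cite[Chapter 12]{Jech}.

For a category $\EE\in\N$, let $\EE_\N$ be the subcategory of those objects and morphisms which belong to $\N$. Functors and natural transformations in $\N$ restrict to these subcategories. Let $\DD$ be locally presentable. We call a functor $T:\EE_\N\to\DD$ \textit{$\N$-cocontinuous} if, for every small diagram $J\to\EE$ with a colimit cocone, all belonging to $\N$, it sends the restriction of the cocone to $J_\N$ to a colimit cocone.

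A \textit{presentation} of a locally presentable category $\EE$ is a functor $k:A\to\EE$ from a small category, together with a set $\Sigma$ of morphisms in the presheaf category $\cP(A)$, such that $R:e\mapsto\EE(k(-),e)$ is an equivalence onto the presheaves orthogonal to $\Sigma$. We write $L$ for the left adjoint of $R$ and $y$ for the Yoneda embedding. If $\EE$ is locally $\lambda$-presentable, a \textit{standard presentation} has for $A$ a small full subcategory equivalent to that of all $\lambda$-presentable objects. Its set $\Sigma$ consists of the maps $\colim_j y(a_j)\to y(\colim_j a_j)$ for a representative set of $\lambda$-small diagrams.

For $t:A_\N\to\DD$ and a presheaf $P\in\N$ with category of elements $\mathrm{el}(P)$, put
\begin{equation}
\bar t(P)\,:=\,\colim_{(a,x)\in\mathrm{el}(P)_\N}t(a)\quad.
\end{equation}

\begin{lem}\label{lem:A1}
Suppose that a presentation of $\EE$ belongs to $\N$.
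\begin{itemize}
\item[(a)] Restriction along $k$ is an equivalence from the $\N$-cocontinuous functors $\EE_\N\to\DD$ to the functors $t:A_\N\to\DD$ for which $\bar t$ inverts $\Sigma\cap\N$. Its inverse is $t\mapsto\bar tR$.
\item[(b)] If $T$ is $\N$-cocontinuous and $T':\EE_\N\to\DD$ is arbitrary, then natural transformations $T\Rightarrow T'$ correspond bijectively to natural transformations $Tk\Rightarrow T'k$.
\end{itemize}
\end{lem}
\begin{proof}
For a diagram of sets $(Z_j)_{j\in J}$ in $\N$ we have $(\colim_JZ_j)\cap\N=\colim_{J_\N}(Z_j\cap\N)$. Indeed, representatives of elements and finite zigzags between them can be found in $\N$. So $P\mapsto P(-)\cap\N$ is an $\N$-cocontinuous functor $\cP(A)_\N\to\cP(A_\N)$, and it preserves representables. Hence $\bar t$ is $\N$-cocontinuous and $\bar ty\cong t$. Conversely, every $\N$-cocontinuous functor on $\cP(A)_\N$ is of this form, as one sees by writing $P$ as its canonical colimit of representables.

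Let $T$ be $\N$-cocontinuous. Then $TL\cong\ovr{Tk}$, so $\ovr{Tk}$ inverts $\Sigma\cap\N$, and $T\cong TLR\cong\ovr{Tk}R$. The last expression is the colimit formula for the left Kan extension of $Tk$ along $A_\N\to\EE_\N$. This proves (b), and that restriction is fully faithful.

Now suppose that $\bar t$ inverts $\Sigma\cap\N$. It then also inverts the codiagonals of these morphisms, since it preserves pushouts in $\N$. By the small object argument, each unit $P\to RLP$ is the composite of a transfinite chain $(P_\alpha)_{\alpha\leq\beta}$ of pushouts of coproducts of morphisms in $\Sigma$ and their codiagonals. For $P\in\N$ we can choose all these data in $\N$. We show by induction on $\alpha\in\N$ that $\bar t(P_0)\to\bar t(P_\alpha)$ is invertible. If $\alpha=\gamma+1$, then $\gamma\in\N$, and $\bar t(P_\gamma)\to\bar t(P_\alpha)$ is a pushout of a coproduct of isomorphisms. If $\alpha$ is a limit, then $\bar t(P_\alpha)=\colim_{\gamma\in\alpha\cap\N}\bar t(P_\gamma)$.

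So $\bar t$ inverts all units in $\N$. It follows that $\bar tRk\cong t$. It also follows that $\bar tR$ is $\N$-cocontinuous, because $\colim_j Re_j\to R\colim_j e_j$ is isomorphic to a unit.
\end{proof}

\begin{lem}\label{lem:A2}
Let $G:J\to\Pr^L$ be a small diagram with bicolimit $\EE$. Suppose that the diagram and its universal pseudo-cocone belong to $\N$, and that $J_\N=J$.
\begin{itemize}
\item[(a)] Restriction is an equivalence from the $\N$-cocontinuous functors $\EE_\N\to\DD$ to the pseudo-cocones of $\N$-cocontinuous functors $G(j)_\N\to\DD$.
\item[(b)] If $T$ is $\N$-cocontinuous and $T'$ is arbitrary, then natural transformations $T\Rightarrow T'$ correspond bijectively to compatible families of natural transformations between their restrictions to the $G(j)_\N$.
\end{itemize}
\end{lem}
\begin{proof}
By (P1) there are standard presentations $(A_j,\Sigma_j)$ of the $G(j)$ such that the transition functors preserve the $A_j$. Let $A$ be the Grothendieck construction of $j\mapsto A_j$. Let $\Sigma$ consist of the images in $\cP(A)$ of the $\Sigma_j$ and of the cocartesian morphisms of $A$. Comparing universal properties shows that $(A,\Sigma)$ presents $\EE$. We may choose all of this in $\N$.

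Since $J_\N=J$, the category $A_\N$ is the Grothendieck construction of $j\mapsto(A_j)_\N$. Functors $t$ on $A_\N$ which invert the cocartesian morphisms are the same as pseudo-cocones of functors $t_j$ on the $(A_j)_\N$. Natural transformations between such functors are the same as compatible families. The composite of $\bar t$ with $\cP(A_j)_\N\to\cP(A)_\N$ is $\ovr{t_j}$, as both are $\N$-cocontinuous and they agree on representables. So $\bar t$ inverts $\Sigma\cap\N$ if and only if each $\ovr{t_j}$ inverts $\Sigma_j\cap\N$. Both claims now follow from Lemma \ref{lem:A1}, applied to $\EE$ and to each $G(j)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:factor}]
Choose $\lambda$ such that $G$ lies in $\Pr_\lambda$. Choose standard presentations $A_c\subseteq G(c)$ for $\lambda$ and $B_c\subseteq F(c)$ for $\mu$, preserved by the transition functors. Let $Z$ be a small set which contains:
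\begin{itemize}
\item the objects and morphisms of all $A_c$ and $B_c$;
\item the chosen $\lambda$-small diagrams in $A_c$, their colimit cocones, and the objects and morphisms of their index categories;
\item all morphisms $b\to\phi_c(a)$ with $b\in B_c$ and $a\in A_c$.
\end{itemize}
Since $\mu$ is regular and uncountable, every subset of $V_\theta$ of size less than $\mu$ is contained in a model $\N$ with $|\N|<\mu$ and $\N\cap\mu\in\mu$. To see this, alternate countably often between taking Skolem hulls and adding all ordinals below those elements of $\mu$ already present. If $\mu\in\N$, then every element of $\N$ of size less than $\mu$ is a subset of $\N$.

By induction on the size of $s$, choose such models $\N_s\supseteq s$ for all finite subsets $s\subseteq Z$, increasing with $s$. We require that each has as elements $\mu$, $G$, $F$, $\phi$, the presentations, and $\CC$ with all its objects, morphisms and covering sieves. We abbreviate $\EE_{\N_s}$ by $\EE_s$.
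\sk

\textit{The costack $H$.} Let $\Gamma(c)$ be the category of pairs $(s,e)$ with $e\in G(c)_s$. Morphisms $(s,e)\to(s',e')$ exist only for $s\subseteq s'$, and they are the morphisms $e\to e'$ in $G(c)_{s'}$. A functor $T:\Gamma(c)\to\DD$ is a family of functors $T_s:G(c)_s\to\DD$ with natural transformations $T_s\Rightarrow T_{s'}|_{G(c)_s}$ that are compatible with composition. Call $T$ \textit{good} if each $T_s$ is $\N_s$-cocontinuous.

This condition asks that a small set of cocones, each of size less than $\mu$, be sent to colimits. Let $H(c)\subseteq\cP(\Gamma(c))$ be the corresponding reflective subcategory, so that left adjoints $H(c)\to\DD$ are equivalent to good functors. It is locally $\mu$-presentable \cite[Theorem 1.39]{AR}, and it is generated by the images $[s,e]$ of the representables, which are $\mu$-presentable. A left adjoint from $H(c)$ to a locally $\mu$-presentable category therefore lies in $\Pr_\mu$ as soon as it sends these generators to $\mu$-presentable objects. In particular, $H(f)[s,e]:=[s,G(f)e]$ defines a pseudo-functor $H:\CC\to\Pr_\mu$.

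Let $S$ be a covering sieve on $c$. By Lemma \ref{lem:A2}(a), each $T_s$ is equivalent to its descent datum on $S$. By Lemma \ref{lem:A2}(b), the transformations $T_s\Rightarrow T_{s'}|_{G(c)_s}$ are equivalent to their descent data too, and equations between their composites can be checked on $S$. The same holds for morphisms of good functors. So good functors on $\Gamma(c)$ are equivalent to pseudo-cocones of good functors over $S$, which says that $H$ is a costack.
\sk

\textit{The morphism $\psi$.} For $x\in F(c)_s$, define
\begin{equation}
\rho_s(x)\,:=\,\colim_{(b\to x)\in(B_c/x)_s}b~\in~F(c)\quad.
\end{equation}
This object is $\mu$-presentable, because $|\N_s|<\mu$. In the notation of Lemma \ref{lem:A1} we have $\rho_s=\bar tR$, where $t$ is the inclusion $(B_c)_s\to F(c)$. A $\mu$-small diagram in $\N_s$ has its whole index category in $\N_s$. So $\bar t$ inverts the relations of the standard presentation which lie in $\N_s$, and $\rho_s$ is $\N_s$-cocontinuous.

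The evident functors between the index categories induce natural maps $\rho_s\Rightarrow\rho_{s'}$ for $s\subseteq s'$, and $F(f)\rho_s\Rightarrow\rho_sF(f)$ for $f:c\to c'$. These maps are compatible with each other and with composition. The second one is invertible, since both sides are $\N_s$-cocontinuous and it is invertible on $(B_c)_s$. Hence $\psi_c[s,e]:=\rho_s(\phi_ce)$ defines a pseudo-natural transformation $\psi:H\Rightarrow F$ in $\Pr_\mu$.
\sk

\textit{The morphism $\eta$.} Every object and morphism of $A_c$ lies in $\N_s$ for all sufficiently large $s$. So we obtain a functor $A_c\to H(c)$ by putting
\begin{equation}
\eta_c(a)\,:=\,\colim_{s\,:\,a\in\N_s}\,[s,a]\quad.
\end{equation}
If $a=\colim_{j\in J}a_j$ is one of the chosen $\lambda$-small colimits, then $[s,a]=\colim_{j\in J_s}[s,a_j]$ for all sufficiently large $s$. Since $J$ is the directed union of the $J_s$, taking the colimit over $s$ gives $\eta_c(a)=\colim_{j\in J}\eta_c(a_j)$. So $\eta_c$ extends to a left adjoint $G(c)\to H(c)$. The isomorphisms $H(f)[s,a]\cong[s,G(f)a]$ make $\eta$ pseudo-natural.

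Finally, for $a\in A_c$ the category $B_c/\phi_c(a)$ is the directed union of its subcategories $(B_c/\phi_c(a))_s$, by the choice of $Z$. Therefore
\begin{equation}
\psi_c\eta_c(a)\,\cong\,\colim_s\rho_s(\phi_ca)\,\cong\,\colim_{(b\to\phi_ca)\in B_c/\phi_ca}b\,\cong\,\phi_c(a)\quad.
\end{equation}
This isomorphism is induced by the canonical maps $\rho_s(x)\to x$, so it is natural in $a$ and compatible with the transition functors. It extends uniquely from the $A_c$ to an invertible modification $\psi\eta\cong\phi$.
\end{proof}

\end{document}
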